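\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\sm}{\smallsetminus}

\title{Volume of spheres by averaging, in doubling spaces and in groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a doubling metric measured space with Property (M), the sphere of radius $n$ has at most $Cn^{-\delta}$ times the measure of the ball. We give a short proof of this theorem of Colding--Minicozzi and Tessera, in which one exchange of integrals replaces the covering argument. The same inequality yields Tessera's estimate for groups directly from a polynomial bound on the growth. In particular, the theorems of Gromov and Losert are not needed to prove that balls in groups of polynomial growth form a F\o lner sequence.
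\end{abstract}

\section{Introduction}

Let $U$ be a compact generating set, containing $1$, of a locally compact group $G$ with left Haar measure $\mu$. A sequence of sets $A_n\subset G$ is called F\o lner when $\mu(QA_n\vartriangle A_n)/\mu(A_n)\to0$ for each nonempty compact set $Q$. Greenleaf \cite{Green} raised the question of whether the powers $U^n$ have this property. For groups of polynomial growth the answer is yes. It follows from the volume asymptotics of Pansu \cite{Pan} in the finitely generated nilpotent case, and from those of Breuillard \cite{Br} in general. Tessera \cite{Tes} obtained the rate
\begin{equation}\label{rate}
\mu(U^{n+1}\sm U^n)\leq Cn^{-\delta}\mu(U^n).
\end{equation}
For finitely generated nilpotent groups, Breuillard and Le Donne \cite{BLD} later made $\delta$ depend on the nilpotency class alone.

The main theorem of \cite{Tes} is the analogue of (\ref{rate}) for doubling metric measured spaces with a weak geodesic property, called (M). For length spaces it goes back to Colding and Minicozzi \cite[Lemma 3.3]{CM} and to Buckley \cite{Buck}, and is known as annular decay; see also \cite{LNY} and \cite[Proposition 11.5.3]{HKST}. The usual proof compares a shell with the shell just inside it, and iterates. In \cite{Tes} the comparison is made by building monotone chains, stopping them in an intermediate shell, choosing a maximal separated family there, and comparing a packing with a covering. To reach (\ref{rate}) one must also know that $G$ is doubling. This is taken from the structure theory of Gromov \cite{Gro}, Losert \cite{Los} and Guivarc'h \cite{Gui}.

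We keep the iteration of \cite{CM,Tes} and simplify the rest in two ways.
\begin{itemize}
\item The comparison comes from averaging. Each point of the inner layer spreads its mass evenly over a ball, and each point of the outer layer then receives a definite density. There is no intermediate shell, separated family or covering, and thin shells need no separate treatment.
\item The gain at scale $t$ is a factor $1+\theta(t)$, where $\theta(t)$ is a ratio of volumes of balls at that scale only. In a group these ratios telescope, so polynomial growth can be used as it stands, and the structure theory disappears from the proof.
\end{itemize}
One lemma thus gives the metric theorem, the estimate (\ref{rate}), and its extension in \cite{Tes} to products of varying sets.

The tools themselves are old. The exchange of integrals is the one that computes the $L^1$ norm of an averaging operator \cite[Theorem 3.3]{Al}. The hypothesis of our lemma is a porosity condition, and power decay near porous sets is well known for doubling measures; see \cite[Lemma 2.1]{Ka}. Telescoping volume ratios to find scales of bounded doubling goes back to \cite{Gro}; see also \cite[Lemma 8.1]{TT}. We do not know of an earlier proof of (\ref{rate}) that avoids the structure theory.

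\section{Main results}

\subsection{Property (M)}

Balls $B(x,r)$ are closed, and $S(x,r)=B(x,r+1)\sm B(x,r)$.

\begin{defn}[\cite{Tes}]
A metric space has Property (M) if there is an integer $L\geq1$ such that, for all $x$ and all $r>0$, each point of $B(x,r+1)$ lies within distance $L$ of some point of $B(x,r)$.
\end{defn}

In \cite{Tes} this is written $d(y,B(x,r))\leq C$; any integer $L>C$ will then do. Connected graphs and length spaces are examples.

\subsection{The main theorem}

A metric measured space $(X,d,\mu)$ carries a nonzero Borel measure that is finite on balls. It is doubling, with constant $D$, if $\mu(B(x,2r))\leq D\mu(B(x,r))$ for all $x\in X$ and $r>0$.

\begin{thm}\label{main}
Let $X$ be a doubling metric measured space with Property (M). There is $\delta>0$, depending only on $D$ and $L$, such that
$$\mu(S(x,n))\leq 2D\,n^{-\delta}\mu(B(x,n))\qquad\text{for all }x\in X,\ n\geq1.$$
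\end{thm}

The proof gives $\delta=\log_q(1+D^{-\lceil\log_2q\rceil})$, where $q=3L+2$.

\subsection{Locally compact groups with polynomial growth}

A compact set $K$ generates $G$ if $\bigcup_nK^n=G$. It need not be symmetric. If $1\in K$, then every compact set lies in a power of $K$. Indeed, some power has an interior point by Baire's theorem, finitely many translates of that power cover the compact set, and the translating elements lie in a common power of $K$.

The group has polynomial growth if $\mu(K^n)$ is bounded by a polynomial in $n$. By the preceding observation, applied to $K\cup\{1\}$, this does not depend on $K$.

\begin{thm}\label{group}
Let $G$ have polynomial growth, and let $K\subset K'$ be compact generating sets with $1\in K$. Suppose that $K\subset U_i\subset K'$ for all $i\geq1$, and that the products $N_n=U_1\cdots U_n$ are measurable. Then there are $\delta>0$ and $C<\infty$ such that
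$$\mu(N_{n+1}\sm N_n)\leq Cn^{-\delta}\mu(N_n)$$
whenever $\mu(N_n)>0$, which holds for all large $n$. Moreover, $(N_n)$ is F\o lner.
\end{thm}

Taking $U_i=U$ for all $i$ gives the following.

\begin{cor}
If $G$ has polynomial growth and $U\ni1$ is a compact generating set, then $(U^n)$ is F\o lner, and (\ref{rate}) holds whenever $\mu(U^n)>0$.
\end{cor}

\section{Remarks and questions}

\begin{rem}
The two provisos in Theorem~\ref{group} cannot simply be omitted. For $U=\{-1,1\}\subset\Z$, consecutive powers are disjoint. If $U\subset\R^2$ consists of the unit circle and the origin, then $\mu(U)=0<\mu(U^2)$. The condition $1\in K$ may be weakened to $K\cup\{1\}\subset K^b$ for some $b$, which is what the argument in \cite{Tes} uses. Our proof is unchanged, since it only needs every compact set to lie in a power of $K$.
\end{rem}

\begin{rem}
The growth bound is needed at one radius only. Let $U\ni1$ be a finite symmetric generating set of any group, and suppose that $|U^n|\leq n^\kappa|U|$ for a single $n\geq5$. In \S\ref{pfgroup} take $W=K=U$, so that $q=5$. The telescoping product there is at least $n^{-\kappa}\geq5^{-2\kappa m}$, and so
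$$|U^{n+1}\sm U^n|\leq2n^{-\delta}|U^{n+1}|,\qquad\delta=\log_5(1+5^{-2\kappa}).$$
\end{rem}

\begin{que}
The pointwise ergodic theorem deduced in \cite{Tes} also uses the regularity condition $\mu(N_n^{-1}N_n)\leq C\mu(N_n)$, which our argument does not provide. Can that theorem be proved without the structure theory as well?
\end{que}

\section{Proofs}

\subsection{A preliminary inequality}

Let $\mu$ be a measure on a metric space $(X,d)$. We assume that for $r\geq1$ the set $\{(y,z):d(y,z)\leq r\}$ is measurable in the product, and that balls of radius $r$ have finite positive measure. Fix an integer $q\geq3$ and put
$$\theta(t)=\inf_{p\in X}\frac{\mu(B(p,t))}{\mu(B(p,qt))}.$$

\begin{lem}\label{key}
Let $N\subset A$ be measurable sets such that $h=d(\cdot,X\sm N)$ is measurable, and let $m\geq0$ be an integer. Suppose that for $t=1,q,\dots,q^{m-1}$,
\begin{equation}\label{hole}
\text{each $y\in A$ lies within $(q-2)t$ of a point $p$ with $B(p,2t)\subset N$.}
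\end{equation}
Then
$$\mu(A\sm N)\prod_{j=0}^{m-1}\bigl(1+\theta(q^j)\bigr)\leq\mu(A).$$
\end{lem}

\begin{proof}
Put $A_t=\{y\in A:h(y)<t\}$. Since $A\sm N\subset A_1$ and $A_{q^m}\subset A$, it is enough to show, for each $t$ in the list, that $Z=A_{qt}\sm A_t$ has measure at least $\theta(t)\mu(A_t)$.

Let $\rho=(q-1)t$, let $y\in A_t$, and take $p$ as in (\ref{hole}). Every $z\in B(p,t)$ belongs to $A$ and satisfies
$$d(y,z)\leq\rho,\qquad t\leq h(z)\leq h(y)+\rho<qt,\qquad B(z,\rho)\subset B(p,qt).$$
Thus $B(p,t)\subset Z\cap B(y,\rho)$, and
$$\theta(t)\leq\frac{\mu(B(p,t))}{\mu(B(p,qt))}\leq\int_{Z\cap B(y,\rho)}\frac{d\mu(z)}{\mu(B(z,\rho))}.$$
The two outer terms do not involve $p$. Integrating them over $y\in A_t$ and exchanging the integrals, we get
\[
\theta(t)\mu(A_t)\leq\int_Z\frac{\mu(A_t\cap B(z,\rho))}{\mu(B(z,\rho))}\,d\mu(z)\leq\mu(Z).\qedhere
\]
\end{proof}

In both applications $m=\lfloor\log_qn\rfloor$, so the scales $t$ are integers at most $n/q$. For $0<c\leq1$ and $\delta=\log_q(1+c)$ we then have
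\begin{equation}\label{power}
(1+c)^m\geq(1+c)^{\log_qn-1}\geq n^\delta/2.
\end{equation}

\subsection{The case of metric measured spaces: proof of Theorem~\ref{main}}

By doubling, all balls have positive measure. As $\mu$ is $\sigma$-finite, $X$ is therefore separable, and the measurability assumptions hold because $d$ and $h$ are continuous.

Take $q=3L+2$, $N=B(x,n)$ and $A=B(x,n+1)$. Let $t\leq n/q$ be a positive integer, so that $n-2t>0$. Applying Property (M) $2t+1$ times moves any $y\in A$ to a point $p\in B(x,n-2t)$ with $d(y,p)\leq(2t+1)L\leq(q-2)t$. Since $B(p,2t)\subset N$, condition (\ref{hole}) holds. Doubling gives $\theta\geq c:=D^{-\lceil\log_2q\rceil}$. By Lemma~\ref{key} and (\ref{power}),
$$\mu(S(x,n))\leq2n^{-\delta}\mu(B(x,n+1))\leq2Dn^{-\delta}\mu(B(x,n)).\eqno\square$$

\subsection{The case of groups: proof of Theorem~\ref{group}}\label{pfgroup}

Let $W\supset K'$ be symmetric, open, relatively compact and $\sigma$-compact; for instance $W=\{f>0\}$ for a suitable continuous $f$ of compact support. Choose an integer $a\geq1$ with $W\subset K^a$. Then $\mu(N_n)>0$ for $n\geq a$.

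Give $G$ the word metric whose balls are $B(p,r)=pW^r$, for integers $r\geq1$. They have measure $V(r)=\mu(W^r)$. By polynomial growth there is $\kappa\geq0$ with $V(r)\leq r^\kappa V(1)$ for all these $r$. The set $\{(y,z):y^{-1}z\in W^r\}$ is open and $\sigma$-compact, hence a countable union of open rectangles. Also $\{h\leq r\}=(G\sm N)W^r$ is open for any set $N$. So the measurability assumptions hold.

Take $q=3a+2$, $N=N_n$ and $A=N_nW\supset N_{n+1}$. Let $t\leq n/q$ be a positive integer. Deleting the last $2at+1$ factors of a product $y\in U_1\cdots U_nW$ leaves a point $p\in N_{n-2at}$ with $d(y,p)\leq2at+1\leq(q-2)t$, and
$$B(p,2t)=pW^{2t}\subset N_{n-2at}K^{2at}\subset N_n.$$
So (\ref{hole}) holds. Here $\theta(t)=V(t)/V(qt)$, and therefore
$$\prod_{j=0}^{m-1}\theta(q^j)=\frac{V(1)}{V(q^m)}\geq q^{-\kappa m}.$$
The function $s\mapsto\log(1+e^s)$ is convex and increasing, so Jensen's inequality gives
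$$\prod_{j=0}^{m-1}\bigl(1+\theta(q^j)\bigr)\geq(1+q^{-\kappa})^m.$$
With $\delta=\log_q(1+q^{-\kappa})$, Lemma~\ref{key} and (\ref{power}) yield $\mu(A\sm N)\leq2n^{-\delta}\mu(A)$. Once $n^\delta\geq4$ this forces $\mu(A)\leq2\mu(N)$, whence
\begin{equation}\label{right}
\mu(N_nW\sm N_n)\leq4n^{-\delta}\mu(N_n).
\end{equation}
The finitely many smaller $n$ with $\mu(N_n)>0$ are absorbed in $C$. This proves the estimate.

For the F\o lner property we move $W$ to the left. If $g\in W$, then $\mu(Wg^r)\leq V(r+1)$ grows at most polynomially. So the modular function is at most $1$ on the symmetric generating set $W$, and $G$ is unimodular. The proof of (\ref{right}) applies equally to $N_n^{-1}=U_n^{-1}\cdots U_1^{-1}$, with $K^{-1}$ in place of $K$. Taking inverses gives $\mu(WN_n\sm N_n)\leq4n^{-\delta}\mu(N_n)$ for large $n$.

Given a nonempty compact set $Q$, choose $W$ to contain it, and let $g\in Q$. Then
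$$QN_n\vartriangle N_n\subset(WN_n\sm N_n)\cup(N_n\sm gN_n),$$
and $\mu(N_n\sm gN_n)=\mu(gN_n\sm N_n)\leq\mu(WN_n\sm N_n)$. Hence the right-hand side has measure at most $8n^{-\delta}\mu(N_n)$ for large $n$.\hfill$\square$

\end{document}
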